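\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Existence criteria for Lane--Emden equations]
{A short proof of the existence criteria for\\ quasilinear and Hessian equations\\ of Lane--Emden type}
\author{Claude}
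\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Phuc and Verbitsky which describe the measures $\om$ for which the equations
$$-\Delta_p u=u^q+\om,\qquad F_k[-u]=u^q+\om,\qquad u\ge 0,$$
can be solved on $\RR^n$ or in a bounded domain. The capacitary, testing and pointwise criteria are all obtained, as are the uniform constants and the two-sided estimate of solutions on $\RR^n$. One argument covers both operators.

No trace inequality, Carleson imbedding or Wolff inequality is assumed. The only dyadic argument is a summation by parts over tripled cubes. The solution is obtained by a single passage to the limit from Dirichlet problems with bounded data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equations
\begin{equation}\label{model}
-\Delta_p u=u^q+\om,\qquad F_k[-u]=u^q+\om,\qquad u\ge 0,
\end{equation}
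where $\om$ is a nonnegative measure and $q>p-1$, respectively $q>k$. Here $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, and $F_k[u]$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$.

For the Laplacian, the solvability of \eqref{model} was characterized by Baras and Pierre \cite{BP}, Adams and Pierre \cite{AP}, and Kalton and Verbitsky \cite{KV}. The general case is due to Phuc and Verbitsky \cite{PV1}. They showed that solvability for a small multiple of $\om$ is equivalent to each of three conditions: a capacitary inequality, a testing inequality on balls, and the pointwise bound
$$\W(\W\om)^q\le \kappa\,\W\om<\infty\quad\text{a.e.},$$
where $\W$ is the Wolff potential attached to the operator. The link between $\W$ and the equations comes from the estimates of Kilpel\"ainen and Mal\'y \cite{KM2} and Labutin \cite{L}, together with the weak continuity theorems of Trudinger and Wang \cite{TW2}, \cite{TW3}.

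Beyond these foundations, the proof in \cite{PV1} uses Wolff's inequality \cite{HW}, the dyadic estimates of \cite{COV}, averaging over translated lattices, and the theory of trace inequalities, including the theorem of Kerman and Sawyer \cite{KS}. In bounded domains it also uses a Whitney decomposition, the Carleson imbedding theorem, and global estimates for Dirichlet problems with measure data. The necessity part was later shortened by means of a centered maximal function; see \cite{PV2} and \cite{BNV2}. That argument still rests on a comparison of the norms of Wolff and Riesz potentials, which is taken from the works just mentioned or from good-$\lambda$ inequalities as in \cite{MW}, \cite{BNV1}.

Our aim is a complete proof which needs much less. From PDE we use the local potential estimate, weak continuity, and the Dirichlet problem with \emph{bounded} right-hand side. From real analysis we use Hardy's inequality and the Besicovitch maximal theorem. The stability theorem of \cite{DMOP} is applied once, to see that the solution in a bounded domain is renormalized. There are two main simplifications.

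First, we discretize $\W\nu$ by the numbers $\nu(3Q)$, for dyadic cubes $Q$, instead of $\nu(Q)$. The resulting sum dominates $\W\nu$ pointwise, so no lattice has to be translated. Its terms are still constant on dyadic cubes, so one summation by parts bounds its norm by that of a fractional maximal function. This gives both of the norm inequalities that we need.

Second, we never iterate with measure data. For such data the usual comparison principle is unavailable, and a convergent subsequence of iterates need not converge to a solution. We mollify $\om$, iterate with bounded data, and stop when two consecutive iterates are close. The stopped iterates converge, along a subsequence, to a solution. No fixed point theorem is needed, and neither is continuity of the solution operator.

The individual devices have the following sources. The norm inequalities of Sec.~3 are known (\cite{MW}, \cite{HW}, \cite[Sec.~3.6]{AH}). Enlarged dyadic cubes go back to \cite{HW}, and the summation by parts is the proof of the Garsia--Neveu lemma of martingale theory \cite{Ga}. The maximal function step is that of \cite{PV2}. The splitting of $\W\om$ into small and large scales follows \cite{KV}, \cite{PV1}, and the comparison with a larger ball in Lemma~\ref{global} follows \cite{PV1}. The mollification bound \eqref{moll} is also used by Ma and Wang \cite{MaW}, who combine it with Schauder's theorem to treat a gradient source.

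The theorems are stated in Sec.~2. The case of $\RR^n$ is proved in Secs.~3--5, and bounded domains are treated in Secs.~6 and 7.

\section{Main results}

Let $n\ge2$. The symbol $\cL$ stands for either of the following operators. Each comes with two exponents $\alpha$ and $\gamma$.

\smallskip
(Q) $\cL u=-\dv\cA(x,\nabla u)$, with $p>1$, $\alpha=p$ and $\gamma=\frac1{p-1}$. The field $\cA(x,\xi)$ is measurable in $x$, is continuous and strictly monotone in $\xi$, and satisfies
$$\cA(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p,\qquad|\cA(x,\xi)|\le\Lambda|\xi|^{p-1},$$
as well as $\cA(x,\lambda\xi)=\lambda|\lambda|^{p-2}\cA(x,\xi)$ for real $\lambda\ne0$.

\smallskip
(H) $\cL u=F_k[-u]$, with $1\le k\le n$, $\alpha=2k$ and $\gamma=\frac1k$.

\smallskip
We call a function $u\ge0$ \emph{admissible} if it is $\cA$-superharmonic \cite{HKM} in case (Q), or if $-u$ is a proper $k$-subharmonic function \cite{TW2} in case (H). Then $\cL u$ is a nonnegative Radon measure, the Riesz measure of $u$ or the Hessian measure of $-u$. Equations are understood as equalities of measures. We always assume that
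$$s:=q\gamma>1 .$$
Thus $s'=s/(s-1)$ equals $\frac q{q-p+1}$ in case (Q) and $\frac q{q-k}$ in case (H). Unless stated otherwise, constants $C,c>0$ depend only on the \emph{data}: $n,q,p,\Lambda$ in case (Q), and $n,q,k$ in case (H).

All measures are nonnegative and locally finite, and $\mu_E$ is the restriction of $\mu$ to $E$. A function $g\ge0$ is identified with the measure $g\,dx$, extended by zero outside its domain. Balls $B_t(x)$ are open. For $0<r\le\infty$ put
$$\Theta_t\mu(x)=\frac{\mu(B_t(x))}{t^{n-\alpha}},\qquad
\W^r\mu=\int_0^r(\Theta_t\mu)^\gamma\,\frac{dt}t,\qquad
\M^r\mu=\sup_{0<t<r}\Theta_t\mu .$$
The superscript is omitted when $r=\infty$. In the notation of \cite{PV1}, $\W$ is $\W_{1,p}$ in case (Q) and $\W_{\frac{2k}{k+1},k+1}$ in case (H). We shall often use the elementary bounds
\begin{equation}\label{elem}
\W^r(\lambda\mu+\nu)\le2^\gamma(\lambda^\gamma\W^r\mu+\W^r\nu),\qquad
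(\M^r\mu)^\gamma\le C\,\W^{2r}\mu .
\end{equation}
The second follows by keeping only the interval $(t,2t)$ in the integral. If $\mathbf K$ is convolution with the Riesz kernel $\I_\alpha$ or the Bessel kernel $\G_\alpha$, then
$$\Capa_{\mathbf K,s'}(E)=\inf\{\|f\|_{s'}^{s'}:\ f\ge0,\ \mathbf Kf\ge1\text{ on }E\}.$$

The first theorem consists of Theorems 2.3 and 2.6 of \cite{PV1}. (We use the numbering of the arXiv version.)

\begin{theorem}\label{T1}
Suppose that $\alpha<n$, and let $\om$ be a measure on $\RR^n$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $\ep>0$ there is an admissible $u\in L^q_{\rm loc}(\RR^n)$ with
$$\cL u=u^q+\ep\,\om\quad\text{in }\RR^n,\qquad\inf_{\RR^n}u=0 .$$
\item[(ii)] For some $\kappa$ and all compact sets $E$, $\ \om(E)\le\kappa\Capa_{\I_\alpha,s'}(E)$.
\item[(iii)] For some $\kappa$ and all balls $B$, $\ \int_B(\W\om_B)^q\,dx\le\kappa\,\om(B)$.
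\item[(iv)] For some $\kappa$, $\ \W(\W\om)^q\le\kappa\,\W\om<\infty$ a.e.
\end{enumerate}
Furthermore, there are positive constants $\kappa_0,\kappa_1,K$, depending only on the data, with the following properties. If one of {\rm(ii)--(iv)} holds with $\kappa\le\kappa_0$, then {\rm(i)} has a solution with $\ep=1$ such that
\begin{equation}\label{twosided}
K^{-1}\W\om(x)\le u(x)\le K\,\W\om(x)\qquad\text{for every }x\in\RR^n .
\end{equation}
If {\rm(i)} has a solution with $\ep=1$, then {\rm(ii)--(iv)} hold with $\kappa=\kappa_1$.
\end{theorem}

The second theorem consists of Theorems 2.10 and 2.13 of \cite{PV1}. Here $\alpha$ is not restricted.

\begin{theorem}\label{T2}
Let $\Om$ be a bounded domain, $R=\diam\Om$, and let $\om$ be a measure with compact support in $\Om$. In case {\rm(H)}, let $\Om$ be uniformly $(k-1)$-convex and let $0\le\varphi\in C(\partial\Om)$. In case {\rm(Q)}, let $\varphi=0$. The following are equivalent.
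\begin{enumerate}
\item[(i)] For some $\ep>0$ the problem
$$\cL u=u^q+\ep\,\om\quad\text{in }\Om,\qquad u=\ep\,\varphi\quad\text{on }\partial\Om$$
has a nonnegative solution $u\in L^q(\Om)$ which is renormalized in case {\rm(Q)}, and is admissible and continuous near $\partial\Om$ in case {\rm(H)}.
\item[(ii)] For some $\kappa$ and all compact $E\subset\supp\om$, $\ \om(E)\le\kappa\Capa_{\G_\alpha,s'}(E)$.
\item[(iii)] For some $\kappa$ and all balls $B$ meeting $\supp\om$,
$$\int_B(\W^{2R}\om_B)^q\,dx\le\kappa\,\om(B).$$
\item[(iv)] For some $\kappa$, $\ \W^{2R}(\W^{2R}\om)^q\le\kappa\,\W^{2R}\om<\infty$ a.e.\ in $\Om$.
\end{enumerate}
\end{theorem}

In (iv) the function $(\W^{2R}\om)^q$ may be taken on $\RR^n$ or restricted to $\Om$. We derive the stronger form and use only the weaker one.

\section{A discrete model of Wolff's potential}

The following inequality holds for arbitrary exponents, without reference to an equation.

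\begin{proposition}\label{key}
Let $\alpha,\gamma>0$, $s>1$, $0<r\le\infty$ and $N=4\sqrt n$. For every measure $\nu$,
$$\int_{\RR^n}\Big[\int_0^r(\Theta_t\nu)^\gamma\,\frac{dt}t\Big]^{s/\gamma}dx
\le C(n,\alpha,\gamma,s)\int_{\RR^n}(\M^{Nr}\nu)^s\,dx .$$
\end{proposition}

\begin{proof}
Let $Q_j(x)$ be the half-open dyadic cube of side $2^j$ containing $x$, and set
$$a_j(x)=2^{j(\alpha-n)}\nu(3Q_j(x)).$$
Since $B_{2^j}(x)\subset3Q_j(x)\subset B_{2\sqrt n\,2^j}(x)$, the inner integral is at most $C\sum_{2^j<2r}a_j^\gamma$, and each $a_j$ in this sum is at most $C\,\M^{Nr}\nu$. By monotone convergence, it suffices to let $j$ run over a finite interval of integers and to prove
\begin{equation}\label{discrete}
\int A^q\,dx\le C\int m^s\,dx,\qquad A=\sum_ja_j^\gamma,\quad m=\max_ja_j,\quad q=\frac s\gamma .
\end{equation}
As $A^{1/\gamma}$ decreases with $\gamma$, we may assume $\gamma\le1$, so that $q>1$. We may also assume $m\in L^s$, and then $A\in L^q$.

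Let $P$ be a dyadic cube of side $2^l$, and let $j\le l$. The triples of its dyadic subcubes of side $2^j$ lie in $3P$ and overlap at most $3^n$ times. So the mean of $a_j$ over $P$ is at most $3^n2^{(j-l)\alpha}$ times the value of $a_l$ on $P$. By Jensen's inequality and summation in $j$,
\begin{equation}\label{packing}
\int_P\sum_{j\le l}a_j^\gamma\,dx\le C\int_Pa_l^\gamma\,dx .
\end{equation}
Put $A_l=\sum_{j\ge l}a_j^\gamma$ and $b_l=A_l^{q-1}-A_{l+1}^{q-1}\ge0$. Then
$$A^q=\sum_j(A_j^q-A_{j+1}^q)\le q\sum_ja_j^\gamma A_j^{q-1}=q\sum_lb_l\sum_{j\le l}a_j^\gamma .$$
Each $b_l$ is constant on dyadic cubes of side $2^l$, and $\sum_lb_l=A^{q-1}$. Hence \eqref{packing} gives
$$\int A^q\,dx\le C\sum_l\int b_l\,a_l^\gamma\,dx\le C\int A^{q-1}m^\gamma\,dx,$$
and \eqref{discrete} follows by H\"older's inequality.
\end{proof}

\begin{corollary}\label{riesz}
If $\alpha<n$, then for every measure $\nu$,
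$$c\int(\W\nu)^q\,dx\le\int(\I_\alpha\nu)^s\,dx\le C\int(\M\nu)^s\,dx .$$
\end{corollary}

\begin{proof}
The first inequality follows from Proposition~\ref{key} and the bound $\M\nu\le C\,\I_\alpha\nu$. The second is the proposition with $\gamma=1$, because $\I_\alpha\nu=c\int_0^\infty\Theta_t\nu\,\frac{dt}t$.
\end{proof}

\section{$\cA$-superharmonic and $k$-subharmonic functions}

We collect the standard facts to be used. An admissible function satisfies $u(x)=\operatorname*{ess\,lim\,inf}_{y\to x}u(y)$ at every point. Thus an inequality between admissible functions which holds a.e.\ holds everywhere. In case (H), admissible functions are superharmonic in the classical sense.

\begin{theorem}[\cite{KM2}, \cite{L}]\label{potential}
If $u$ is admissible in $B_{3r}(x)$ and $\mu=\cL u$, then
$$c\,\W^{r/8}\mu(x)\le u(x)\le C\inf_{B_r(x)}u+C\,\W^{2r}\mu(x).$$
\end{theorem}

The range $\alpha>n$ is needed only for Theorem~\ref{T2}. For $p>n$ see \cite{KK}. For $k>n/2$ the estimate follows from the H\"older and mass bounds in \cite[Theorems 2.7 and 3.1]{TW2} and the mean value inequality.

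If $u$ is admissible in $\RR^n$, we may let $r\to\infty$ to obtain
\begin{equation}\label{entire}
c\,\W(\cL u)\le u\le C\inf_{\RR^n}u+C\,\W(\cL u)\quad\text{everywhere}.
\end{equation}

\begin{theorem}[\cite{KM1}, \cite{TW2}, \cite{TW3}]\label{compact}
Let $D_1\subset D_2\subset\cdots$ be domains with union $D$. Suppose that $u_j$ is admissible in $D_j$ and $u_j\le w$ a.e.\ in $D_j$, where $w<\infty$ a.e. Then a subsequence converges a.e.\ to an admissible function $u$ in $D$, and along it $\cL u_j\to\cL u$ weakly in $D$.
\end{theorem}

The compactness assertion is \cite[Theorem 1.17]{KM1} in case (Q). In case (H) it is the classical compactness of superharmonic functions, combined with \cite[Lemma 2.2]{TW2}.

\begin{theorem}[\cite{HKM}, \cite{Tr}, \cite{TW1}]\label{dirichlet}
Let $D$ be a bounded open set.

{\rm(a)} Let $0\le g\in L^\infty(D)$. In case {\rm(Q)}, the equation $\cL u=g$ has a unique admissible solution in $W_0^{1,p}(D)$. In case {\rm(H)}, if $D$ is a uniformly $(k-1)$-convex domain and $0\le\varphi\in C(\partial D)$, it has a unique admissible solution in $C(\overline D)$ with boundary values $\varphi$.

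{\rm(b)} Let $u,v$ be admissible in $D$ and belong to $W^{1,p}(D)$ in case {\rm(Q)}, or to $C(\overline D)$ in case {\rm(H)}. If $\cL u\le\cL v$ in $D$ and $u\le v$ on $\partial D$ (in the Sobolev sense in case {\rm(Q)}), then $u\le v$ in $D$.

{\rm(c)} In case {\rm(H)}, if $u,v\in C(\overline D)$ are admissible, $u\le v$ in $D$, and $u=v$ on $\partial D$, then $\cL u(D)\le\cL v(D)$.
\end{theorem}

We write $S_Dg$ for the solution in (a), and put $b=\max_{\partial D}\varphi$, with $b=0$ in case (Q). By (b), $S_Dg$ increases with $g$.

\begin{lemma}\label{global}
Let $d=\diam D$. There is a constant $K_0$, depending only on the data, such that $S_Dg\le b+K_0\W^{2d}g$ in $D$. In particular, $S_Dg$ is bounded.
\end{lemma}

\begin{proof}
Fix $x\in D$ and let $B=B_{3d}(x)$. Let $v$ solve $\cL v=g$ in $B$ with zero boundary values, and set $m=\inf_{B_d(x)}v$. By comparison and Theorem~\ref{potential},
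$$S_Dg(x)\le b+v(x)\le b+Cm+C\,\W^{2d}g(x).$$
Since $D\subset B_t(x)$ for $t>d$, we have $(d^{\alpha-n}\int g)^\gamma\le C\,\W^{2d}g(x)$. So it is enough to show that
\begin{equation}\label{inf}
m^{1/\gamma}d^{n-\alpha}\le C\int g\,dx .
\end{equation}
In case (Q), use Poincar\'e's inequality and test the equation with $\min\{v,m\}$:
$$m^pd^{n-p}\le C\int_B|\nabla\min\{v,m\}|^p\,dx\le Cm\int g\,dx .$$
In case (H), $v$ is superharmonic. In $B\setminus B_d(x)$ it therefore lies above the radial harmonic function with boundary values $m$ and $0$. It follows that
$$v(y)\ge\psi(y):=c\,m\,(9-d^{-2}|y-x|^2)\quad\text{in }B .$$
Since $\cL\psi=\binom nk(2cm/d^2)^k$, Theorem~\ref{dirichlet}(c) gives \eqref{inf}.
\end{proof}

\section{Equations on $\RR^n$}\label{Rn}

We prove Theorem~\ref{T1} in the order (i)$\Ra$(ii)$\Ra$(iii)$\Ra$(iv)$\Ra$(i), keeping track of the constants.

\medskip
\noindent\emph{Proof of} (i)$\Ra$(ii). Let $\mu=\cL u=u^q+\ep\om$. By \eqref{elem} and \eqref{entire}, $(\M\mu)^s\le Cu^q$. For a compact set $E$, put
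$$h(x)=\sup_{t>0}\frac{\mu(E\cap B_t(x))}{\mu(B_t(x))},$$
with $0/0=0$. The Besicovitch maximal theorem \cite[Theorem 2.19]{Mat} gives $\int h^s\,d\mu\le C(n,s)\,\mu(E)$. Since $\M\mu_E\le h\,\M\mu$ a.e., Corollary~\ref{riesz} yields
\begin{equation}\label{energy}
\int(\I_\alpha\mu_E)^s\,dx\le C\int(\M\mu_E)^s\,dx\le C\int h^su^q\,dx\le C\mu(E).
\end{equation}
If $f\ge0$ and $\I_\alpha f\ge1$ on $E$, then
$$\mu(E)\le\int f\,\I_\alpha\mu_E\,dx\le C\|f\|_{s'}\,\mu(E)^{1/s}.$$
Hence $\ep\,\om(E)\le\mu(E)\le C\Capa_{\I_\alpha,s'}(E)$. This is (ii) with constant $C/\ep$.

\medskip
\noindent\emph{Proof of} (ii)$\Ra$(iii). Let $f\ge0$ and $\|f\|_{s'}=1$. Every compact subset of $\{\I_\alpha f>\lambda\}$ has capacity at most $\lambda^{-s'}$, so $\om(\{\I_\alpha f>\lambda\})\le\kappa\lambda^{-s'}$. Therefore
$$\int f\,\I_\alpha\om_B\,dx=\int_B\I_\alpha f\,d\om
\le\int_0^\infty\min\{\om(B),\kappa\lambda^{-s'}\}\,d\lambda=s\,\kappa^{1/s'}\om(B)^{1/s}.$$
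By duality and Corollary~\ref{riesz}, (iii) holds with constant $C\kappa^{s-1}$.

\medskip
\noindent\emph{Proof of} (iii)$\Ra$(iv). Fix any point $x$, and write
$$B_t=B_t(x),\qquad\theta(t)=\Theta_t\om(x),\qquad T(r)=\int_r^\infty\theta(t)^\gamma\,\frac{dt}t .$$
For $y\in B_t$ we have $B_t\subset B_{2t}(y)$. Integrating over the radii in $(2t,4t)$, we find $\W\om_{B_t}(y)\ge c\,\theta(t)^\gamma$. So (iii) gives
\begin{equation}\label{growth}
t^\alpha\theta(t)^s\le C\kappa\,\theta(t).
\end{equation}
In particular $\theta(t)=O(t^{-\alpha/(s-1)})$, and $T(r)<\infty$.

Now let $y\in B_r$. Then $B_t(y)\subset B_{2r}$ for $t\le r$, and $B_t(y)\subset B_{2t}$ for $t>r$. Thus $\W\om(y)\le\W\om_{B_{2r}}(y)+CT(r)$. By (iii), the function $\nu=(\W\om)^q$ satisfies
\begin{equation}\label{split}
\Theta_r\nu(x)\le C\kappa\,\theta(2r)+Cr^\alpha T(r)^q .
\end{equation}
Hence $\nu$ is locally integrable, and $\W\om<\infty$ a.e. By Hardy's inequality and \eqref{growth},
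$$\int_0^\infty r^{\alpha\gamma}T(r)^s\,\frac{dr}r
\le C\int_0^\infty\big[t^\alpha\theta(t)^s\big]^\gamma\frac{dt}t\le C\kappa^\gamma\,\W\om(x).$$
Raising \eqref{split} to the power $\gamma$ and integrating against $dr/r$, we obtain
\begin{equation}\label{everywhere}
\W(\W\om)^q(x)\le C\kappa^\gamma\,\W\om(x)\qquad\text{for \emph{every} }x .
\end{equation}

\medskip
\noindent\emph{Proof of} (iv)$\Ra$(i). Replacing $\om$ by $\ep\om$ multiplies the constant in (iv) by $\ep^{\gamma(s-1)}$. So it suffices to find a solution with $\ep=1$ when $\kappa$ is small. Put $w=\W\om$. Since $\W(w^q)$ is finite at some point, $w^q\in L^1_{\rm loc}$.

Let $\tau=1/j$ and $\om_j(y)=\om(B_\tau(y))/|B_\tau|$. These functions are locally bounded and converge weakly to $\om$. By Fubini's theorem,
$$\int_{B_t(x)}\om_j\,dy\le\min\{1,(t/\tau)^n\}\,\om(B_{t+\tau}(x)).$$
So $\Theta_t\om_j\le C\,\Theta_{2t}\om$ for $t\ge\tau$, and $\Theta_t\om_j\le C(t/\tau)^\alpha\Theta_{2\tau}\om$ for $t<\tau$. Consequently
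\begin{equation}\label{moll}
\W^r\om_j\le C\,\W^{2r}\om,\qquad 2/j\le r\le\infty .
\end{equation}
In particular $\W\om_j\le C_*w$, where $C_*$ depends only on the data. Set
$$A=1+2^\gamma K_0(1+C_*),$$
and suppose that $\kappa\le A^{-s}$.

Fix $j$. In $D_j=B_j(0)$, with zero boundary values, define
$$v_0=0,\qquad v_{i+1}=S_{D_j}(v_i^q+\om_j).$$
By induction, the $v_i$ are bounded and increase with $i$. They also satisfy $v_i\le Aw$ a.e. Indeed, if this holds for $v_i$, then Lemma~\ref{global}, \eqref{elem} and (iv) give
\begin{equation}\label{invariant}
v_{i+1}\le2^\gamma K_0\,(A^s\kappa+C_*)\,w\le Aw\quad\text{a.e.}
\end{equation}
The integrals $\int_{D_j}v_i^q$ thus form a bounded increasing sequence. Choose $i$ so that the $i$-th and $(i+1)$-th terms differ by less than $1/j$, and set $u_j=v_{i+1}$, $f_j=v_i^q$. Then
\begin{equation}\label{stopped}
\cL u_j=f_j+\om_j,\qquad f_j\le u_j^q\le(Aw)^q\ \text{ a.e.},\qquad\int_{D_j}(u_j^q-f_j)\,dx<\frac1j .
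\end{equation}

By Theorem~\ref{compact}, a subsequence of $u_j$ converges a.e.\ to an admissible function $u$, with $u\le Aw$ a.e. By dominated convergence and \eqref{stopped}, $f_j\to u^q$ in $L^1_{\rm loc}$ along this subsequence. Hence $\cL u=u^q+\om$. Finally, $\inf u=0$: otherwise $\cL u$ would exceed a positive constant, and \eqref{entire} would give $u\equiv\infty$.

\medskip
\noindent\emph{The constants.} The first three implications give $\kappa_1$. The second and third show that a small constant in (ii) or (iii) produces a small constant in (iv), which gives $\kappa_0$.

It remains to prove \eqref{twosided} for the solution just constructed. The lower bound follows from \eqref{entire}. Since a solution with $\ep=1$ exists, (iii) holds with the constant $\kappa_1$, and \eqref{everywhere} gives $\W(w^q)\le Cw$ at every point. By \eqref{entire},
$$u\le C\,\W(u^q+\om)\le C\,\W(A^qw^q+\om)\le Kw\quad\text{everywhere}.$$
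This proves Theorem~\ref{T1}. \qed

\section{Dirichlet problems and renormalized solutions}\label{bounded}

Theorem~\ref{T2} follows from the same four steps. In this section and the next, constants may also depend on $\Om$, $\om$ and $\varphi$. We first give the Bessel version of Corollary~\ref{riesz}.

\begin{lemma}\label{bessel}
Let $0<r,\delta<\infty$. With constants depending also on $r$ and $\delta$, every measure $\nu$ satisfies
$$c\int(\W^r\nu)^q\,dx\le\int(\G_\alpha\nu)^s\,dx\le C\int(\M^\delta\nu)^s\,dx .$$
\end{lemma}

\begin{proof}
The kernel $\G_\alpha$ is positive, is continuous away from $0$, and is $O(e^{-|y|/2})$ at infinity. Near $0$ it is comparable to $|y|^{\alpha-n}$, $\log(1/|y|)$ or $1$, according as $\alpha<n$, $\alpha=n$ or $\alpha>n$ (see \cite[Sec.~1.2]{AH}). Hence $\M^{Nr}\nu\le C\,\G_\alpha\nu$, and Proposition~\ref{key} gives the first inequality.

For the second, put $e(y)=e^{-|y|/2}$ and $\phi(y)=\int_0^{\delta/N}\chi_{\{|y|<t\}}\,t^{\alpha-n}\frac{dt}t$. Then $\G_\alpha\le C(\phi+e)\le C(\phi+e*\phi)$. By Young's inequality, $\|\G_\alpha\nu\|_s\le C\|\phi*\nu\|_s$. Since $\phi*\nu=\int_0^{\delta/N}\Theta_t\nu\,\frac{dt}t$, Proposition~\ref{key} with $\gamma=1$ finishes the proof.
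\end{proof}

For the definition of renormalized solutions we refer to \cite{DMOP}. We use the following properties. Weak solutions in $W_0^{1,p}(\Om)$ are renormalized, and for $p>n$ the two notions coincide. A nonnegative renormalized solution with datum $\mu\ge0$ has an admissible representative with $\cL u=\mu$, because its truncations are supersolutions (see \cite{KKT}). Finally, there is the stability theorem.

\begin{theorem}[{\cite[Theorem 3.4]{DMOP}}]\label{stability}
Let $1<p\le n$, and let $u_j$ be renormalized solutions with data $g_j-\dv\mathbf h_j+\lambda_j$. Suppose that $g_j\to g$ in $L^1(\Om)$, that $\mathbf h_j\to\mathbf h$ in $L^{p'}(\Om;\RR^n)$, and that $\dv\mathbf h_j$ are signed measures of uniformly bounded variation. Suppose also that $\lambda_j\ge0$ converge, against bounded continuous functions, to a finite measure $\lambda$ carried by a set of zero $p$-capacity. Then a subsequence of $u_j$ converges a.e.\ to a renormalized solution with datum $g-\dv\mathbf h+\lambda$.
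\end{theorem}

We now prove Theorem~\ref{T2}. Put
$$\rho=\tfrac14\dist(\supp\om,\partial\Om),\qquad F=\{x:\dist(x,\supp\om)\le\rho\}.$$
If $\om=0$, take $\rho=R$ and $F=\emptyset$. Since $\om(B_t(x))=\om(\Om)$ for $x\in\Om$ and $t>R$, we have
\begin{equation}\label{doubling}
\W^{4R}\om\le C\,\W^{2R}\om\quad\text{in }\Om .
\end{equation}

\medskip
\noindent\emph{Proof of} (i)$\Ra$(ii). Let $\mu=u^q+\ep\om$, a finite measure, and let $\delta=\rho/16$. By Theorem~\ref{potential} and \eqref{elem}, $(\M^\delta\mu)^s\le Cu^q$ on $F$. If $E\subset\supp\om$, then $\M^\delta\mu_E=0$ outside $F$. Hence, by Lemma~\ref{bessel}, \eqref{energy} holds with $\G_\alpha$ and $\M^\delta$ in place of $\I_\alpha$ and $\M$. The capacitary inequality follows from it as before.

\medskip
\noindent\emph{Proof of} (ii)$\Ra$(iii). The argument of Sec.~\ref{Rn} applies with $\G_\alpha$ and Lemma~\ref{bessel} in place of $\I_\alpha$ and Corollary~\ref{riesz}. Only compact subsets of $\supp\om$ are needed in it.

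\medskip
\noindent\emph{Proof of} (iii)$\Ra$(iv). The testing inequality is trivial for balls that miss $\supp\om$. Fix $x\in\Om$. Let $\theta(t)=\Theta_t\om(x)$ for $t<4R$, and $\theta(t)=0$ otherwise. For $t\le R/2$, \eqref{growth} is proved as before. For $t>R/2$ it holds with a larger constant, because $\om$ is finite. The proof of \eqref{split} applies to $\nu=(\W^{2R}\om)^q$ and $r<2R$. Hardy's inequality then gives $\W^{2R}\nu(x)\le C\,\W^{4R}\om(x)$, and \eqref{doubling} yields (iv).

\medskip
\noindent\emph{Proof of} (iv)$\Ra$(i). By \eqref{moll} and \eqref{doubling}, $\W^{2R}\om_j\le C_*\W^{2R}\om$ in $\Om$ for large $j$. This inequality is unchanged when $\om$ is multiplied by a constant. Define $A$ from $C_*$ as before, let $b=\max\varphi$, and put
$$w=\big(\W^{2R}(\ep\om)+\ep b\big)\chi_\Om .$$
By (iv) and \eqref{elem}, if $\ep$ is small enough, then a.e.\ in $\Om$
$$\W^{2R}(w^q)\le C\ep^{\gamma(s-1)}\W^{2R}(\ep\om)+C(\ep b)^s\le A^{-s}w<\infty .$$
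In particular $w\in L^q(\Om)$. Fix such an $\ep$, and rename $\ep\om$ and $\ep\varphi$ as $\om$ and $\varphi$.

Run the iteration of Sec.~\ref{Rn} with $D_j=\Om$ and boundary values $\varphi$. The boundary term in Lemma~\ref{global} is at most $w$, so \eqref{invariant} becomes
$$v_{i+1}\le w+2^\gamma K_0(1+C_*)w=Aw\quad\text{a.e.}$$
We obtain functions $u_j=S_\Om(f_j+\om_j)$ satisfying \eqref{stopped}. Along a subsequence, $u_j\to u$ a.e.\ and $f_j\to u^q$ in $L^1(\Om)$, where $u\in L^q(\Om)$ is admissible and $\cL u=u^q+\om$. Only the boundary condition remains to be checked.

Consider case (Q). If $p>n$, then by the Sobolev imbedding theorem
$$\|\nabla u_j\|_p^p\le C\|u_j\|_\infty\|f_j+\om_j\|_1\le C\|\nabla u_j\|_p .$$
So $u\in W^{1,p}_0(\Om)$, and $u$ is a renormalized solution.

If $p\le n$, write $\om=g-\dv\mathbf h+\lambda$, where $g\in L^1$, $\mathbf h\in L^{p'}$, and $\lambda\ge0$ is carried by a set of zero $p$-capacity \cite[Sec.~2]{DMOP}. Multiplying by a cutoff function equal to $1$ near $\supp\om$, we may assume that $g$, $\mathbf h$ and $\lambda$ have compact support in $\Om$. Their averages $g_j$, $\mathbf h_j$, $\lambda_j$ over balls of radius $1/j$ satisfy the hypotheses of Theorem~\ref{stability}, and
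$$\cL u_j=(f_j+g_j)-\dv\mathbf h_j+\lambda_j .$$
Hence $u$ is a renormalized solution with datum $u^q+\om$. This proves Theorem~\ref{T2} in case (Q). \qed

\section{Hessian equations}

In case (H), we must still show that the function $u$ of Sec.~\ref{bounded} is continuous near $\partial\Om$ and takes the boundary values $\varphi$.

The function $w$ is bounded in $\Om\setminus F$, and $\om_j=0$ there for large $j$. By \eqref{stopped} and the continuity of $u_j$, there is a constant $L$, independent of $j$, such that
$$u_j\le L\ \text{ on }\overline{\Om\setminus F},\qquad\cL u_j\le L^q\ \text{ in }\Om\setminus F .$$
For $\lambda\ge0$, let $H_\lambda$ solve $\cL H_\lambda=\lambda$ in $\Om$ with boundary values $\varphi$. Let $z$ solve $\cL z=1$ with zero boundary values. Then $H_\lambda\ge\lambda^{1/k}z$ by comparison, and $z>0$ in $\Om$ by the minimum principle. So we can choose $\lambda\ge L^q$ with $H_\lambda\ge L$ on $F$. Comparison in $\Om$ and in $\Om\setminus F$ gives $H_0\le u_j\le H_\lambda$ in $\Om\setminus F$. Passing to the limit,
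$$H_0\le u\le H_\lambda\quad\text{in }\Om\setminus F .$$
Thus $u(x)\to\varphi(\xi)$ as $x\to\xi\in\partial\Om$.

Finally, let $x\in\Om\setminus F$. For small $r$, put $m_r=\inf_{B_{4r}(x)}u$. Since $\cL u\le L^q$ near $x$, Theorem~\ref{potential} applied to $u-m_r$ gives
$$u(y)-m_r\le C\,(u(x)-m_r)+Cr^2,\qquad y\in B_r(x).$$
By lower semicontinuity, $m_r\to u(x)$ as $r\to0$. Hence $u$ is continuous at $x$, and the proof of Theorem~\ref{T2} is complete. \qed

\end{document}
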